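\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\gO}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lm}{{\lambda\mu}}
\newcommand{\lat}{\partial_{\mathrm L}\Omega_\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Thin domains: incompatible data and optimal rate]{Fully nonlinear elliptic PDEs in thin domains: incompatible oblique conditions and the optimal rate of convergence}
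\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit theorem of Birindelli, Briani and Ishii for fully nonlinear equations in a domain of thickness $\ep$ requires the oblique conditions on the top and on the bottom to agree at $\ep=0$. We remove this requirement. The mismatch produces a transport equation, and the second order equation survives as an average against invariant measures of its flow; convergence itself may then fail. When the conditions agree, we bound the error for degenerate Bellman--Isaacs operators by the modulus of continuity of the limit at scale $\ep$. This rate is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Given a bounded $C^1$ domain $\gO\subset\R^N$ with outer unit normal $\nu$, and $g^\pm\in C^1(\ol\gO)$ with $h:=g^+-g^->0$, consider the thin domain
\[
\gO_\ep=\{z=(x,y)\in\gO\times\R:\ \ep g^-(x)<y<\ep g^+(x)\}.
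\]
Its boundary consists of the top and bottom $\pl^\pm\gO_\ep$, where $y=\ep g^\pm(x)$, and of the lateral part $\lat$, where $x\in\pl\gO$; all three are taken closed. We study, as $\ep\to0^+$, the problem
\begin{equation}\label{P}\tag{P$_\ep$}
\left\{\begin{aligned}
&F(D^2u,Du,u,x,y)=0&&\text{in }\gO_\ep,\\
&\cT^\pm u:=\pm\big(u_y+\gamma^\pm_\ep(x)\cdot D_xu-\beta^\pm_\ep(x)\big)=0&&\text{on }\pl^\pm\gO_\ep,\\
&\gamma\cdot Du=\beta\ \text{ (oblique case)\quad or\quad}u=\beta\ \text{ (Dirichlet case)}&&\text{on }\lat .
\end{aligned}\right.
\end{equation}
Solutions are bounded, possibly discontinuous, viscosity solutions; see Section \ref{s3}. The following hypotheses are always in force.
\begin{enumerate}
\item[(H1)] $F$ is continuous and there is $\alpha>0$ such that $F(X,p,r,z)-\alpha r\le F(Y,p,s,z)-\alpha s$ whenever $X\ge Y$ and $r\le s$.
\item[(H2)] $\gamma_\ep^\pm,\beta_\ep^\pm$ are continuous and, uniformly on $\ol\gO$,
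\[
\gamma_\ep^\pm=\gamma_o^\pm+\ep k^\pm+o(\ep),\qquad \beta_\ep^\pm=\beta_o^\pm+\ep l^\pm+o(\ep),
\]
with $\gamma_o^\pm,\beta_o^\pm$ of class $C^1$ and $k^\pm,l^\pm$ continuous.
\item[(H3)] $\gamma=(\gamma_1,\gamma_2)\in\R^N\times\R$ and $\beta$ are continuous on $\pl\gO\times[-1,1]$. In the oblique case, $\gamma_1\cdot\nu>0$ and $(\gamma_1-\gamma_2\gamma_o^\pm)\cdot\nu>0$ at $y=0$.
\end{enumerate}
Define $C^1$ functions $\gamma_o,V,\beta_o,\kappa$ by
\[
\gamma_o^\pm=\gamma_o+g^\pm V,\qquad \beta_o^\pm=\beta_o+g^\pm\kappa .
\]
Thus $V=(\gamma_o^+-\gamma_o^-)/h$ and $\kappa=(\beta_o^+-\beta_o^-)/h$ measure the mismatch between top and bottom. Birindelli, Briani and Ishii \cite{BBI2} found the limit problem under the compatibility condition
\begin{equation}\label{C}\tag{C}
V\equiv0,\qquad\kappa\equiv0,
\end{equation}
assuming also $\gamma_2(\cdot,0)=0$. (Their data fit (H2), with our $k^\pm,l^\pm$ equal to $\pm g^\pm$ times theirs.) We have two aims: to drop both conditions, and to find the rate of convergence under \eqref{C}.

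We first describe the limit operators. Vectors are columns, $(D\gamma_o)_{ij}=\pl_j\gamma_{o,i}$, and $e$ is the unit vector in the $y$ direction. For a symmetric $N\times N$ matrix $X$ and $p\in\R^N$ put
\begin{align*}
\xi&=D\beta_o-(D\gamma_o)^{\mathrm T}p-X\gamma_o,\\
J&=V\cdot D\beta_o-\gamma_o\cdot D\kappa+(DV\,\gamma_o-D\gamma_o\,V)\cdot p,\\
\varpi&=h^{-1}\big(l^+-l^--(k^+-k^-)\cdot p\big)-\gamma_o\cdot\xi-(g^++g^-)J,\\
\cG(s;X,p,r,x)&=F\Big(\begin{pmatrix}X&\xi\\ \xi^{\mathrm T}&\varpi+s\end{pmatrix},\,(p,\beta_o-\gamma_o\cdot p),\,r,\,x,0\Big).
\end{align*}
Under \eqref{C}, $G:=\cG(0;\cdot)$ is the limit operator of \cite{BBI2}. Without \eqref{C}, the equation has to feel both faces, and we ask for ellipticity in the thin direction only:
\begin{equation}\label{E}\tag{E}
s\mapsto F(Z+s\,e\otimes e,p,r,x,0)\ \text{ is a decreasing bijection of $\R$, for all }Z,p,r,x.
\end{equation}
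Then $H(X,p,r,x)$ denotes the unique $s$ with $\cG(s;X,p,r,x)=0$. It is continuous and has the sign of $G$. The lateral operators are, with $\gamma,\beta$ evaluated at $(x,0)$,
\[
B^\pm(p,r,x)=\gamma_1\cdot p+\gamma_2(\beta_o^\pm-\gamma_o^\pm\cdot p)-\beta
\quad\text{or}\quad B^\pm(p,r,x)=r-\beta,
\]
in the oblique and the Dirichlet case respectively. We write
\[
q_\phi=V\cdot D\phi-\kappa .
\]
For compact $K\subset\ol\gO$, let $\cI(K)$ be the set of probability measures $m$ on $K$ such that $\int V\cdot D\chi\,dm=0$ for all $\chi\in C^\infty(\R^N)$. These are the invariant measures of the flow $\dot x=-V(x)$ carried by $K$.

\begin{proposition}\label{exist}
For small $\ep$, the set $S_\ep$ of solutions of \eqref{P} is not empty. The solutions are bounded uniformly in $\ep$ if there are $\ol\phi,\underline\phi\in C^2(\ol\gO)$ such that $q_{\ol\phi}\ge0\ge q_{\underline\phi}$ and, in the oblique case, $B^\pm(D\ol\phi,0,x)>0>B^\pm(D\underline\phi,0,x)$ on $\pl\gO$. This is so under \eqref{C}. In the Dirichlet case it is also so if $\kappa\equiv0$ or if $\cI(\ol\gO)=\emptyset$.
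\end{proposition}

When the solutions are uniformly bounded, set
\[
u^+(x)=\lim_{r\to0^+}\sup\{u(x',y):\ u\in S_\ep,\ (x',y)\in\ol{\gO_\ep},\ \ep<r,\ |x'-x|<r\},
\]
and define $u^-$ in the same way with $\inf$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{E} or \eqref{C}, reading $G$ for $H$ in the second case, and let the solutions be uniformly bounded. Let $O\subset\ol\gO$ be relatively open and $\phi\in C^2(O)$. Suppose that the set $K$ of maximum points of $u^+-\phi$ in $O$ is nonempty and compact, that $q_\phi\ge0$ in $O$, and that $Dq_\phi=0$ on $K_0:=K\cap\{q_\phi=0\}$ (which is automatic at points of $\gO$). Then either $\min_\pm B^\pm(D\phi,u^+,x)\le0$ at some point of $K\cap\pl\gO$, or
\begin{equation}\label{avg}
\int H(D^2\phi,D\phi,u^+,x)\,dm\le0\qquad\text{for some }m\in\cI(K_0).
\end{equation}
The same holds for $u^-$, with maxima and minima exchanged and the inequalities reversed.
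\end{theorem}

Take $K=\{\hat x\}$. If $\hat x\in\gO$, the theorem excludes $q_\phi(\hat x)>0$. So $u^+$ and $u^-$ are a sub and a supersolution of the transport equation $V\cdot Du=\kappa$ in $\gO$, and \eqref{avg} is a further, second order, constraint. Under \eqref{C} every $\phi$ is allowed, and the theorem says that $u^\pm$ are a sub and a supersolution of
\begin{equation}\label{P0}\tag{P$_0$}
G(D^2u,Du,u,x)=0\ \text{ in }\gO,\qquad
\bar\gamma\cdot Du=\bar\beta\ \text{ or }\ u=\beta(\cdot,0)\ \text{ on }\pl\gO,
\end{equation}
where $\bar\gamma=\gamma_1-\gamma_2\gamma_o$ and $\bar\beta=\beta-\gamma_2\beta_o$ at $y=0$. For $\gamma_2(\cdot,0)=0$ this is the main theorem of \cite{BBI2}. If $\bar\gamma\cdot\nu<0$ somewhere, \eqref{P} may have no solution at all (Section \ref{exlat}).

The remaining results concern Bellman--Isaacs operators:
\begin{enumerate}
\item[(BI)] $F=\inf_\lambda\sup_\mu F_\lm$ with $F_\lm=-\tr(\sigma_\lm^{\mathrm T}\sigma_\lm X)-b_\lm\cdot p+c_\lm r-f_\lm$. The coefficients are uniformly bounded functions of $z$, the $\sigma_\lm,b_\lm$ are equi-Lipschitz, the $c_\lm,f_\lm$ are equicontinuous, and $c_\lm\ge\alpha$.
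\end{enumerate}
For these we can follow $u^\ep$ without assuming any bound. Call $U=\{x\in\ol\gO:W(x)\le0\}$ a \emph{trapping set} if $W\in C^2(\ol\gO)$ and $V\cdot DW>0$ on $\{W=0\}$.

\begin{theorem}\label{trap}
Assume (BI) and $a_\lm(x):=|\sigma_\lm(x,0)e|^2\ge a_0>0$. Let $U$ be a trapping set and $u^\ep\in S_\ep$. The following limits hold uniformly for $x$ in compact subsets of $\{W<0\}$.
\begin{enumerate}
\item[(a)] In the Dirichlet case, suppose that $\cI(U)=\emptyset$ and that $\chi\in C^1(\ol\gO)$ satisfies $q_\chi=0$ on $U$ and $\chi=\beta(\cdot,0)$ on $U\cap\pl\gO$. Then $u^\ep\to\chi$.
\item[(b)] Suppose that $U\subset\gO$ and $\cI(U)=\{m\}$. Then $\ep u^\ep\to r_*$, where $r_*$ is the unique root of
\[
\int H_\infty(r,x)\,dm=\int\kappa\,dm,\qquad H_\infty(r,x):=\inf_\lambda\sup_\mu\frac{c_\lm(x,0)\,r}{a_\lm(x)} .
\]
\item[(c)] If in (b) $q_\chi=0$ on $U$ for some $\chi\in C^2(\ol\gO)$, then $u^\ep\to\chi+r_0$, where $r_0$ is the unique root of $\int H(D^2\chi,D\chi,\chi+r,x)\,dm=0$.
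\end{enumerate}
\end{theorem}

For smooth data, a flow box or a Lyapunov function provides such a set $U$ around any trajectory of $-V$ that leaves $\gO$ transversally, or that tends to a hyperbolic sink or attracting cycle in $\gO$. In the basin of a sink $\bar x$, for instance, $u^\ep$ is of exact order $1/\ep$ if $\kappa(\bar x)\ne0$. If $\kappa(\bar x)=0$ it converges, and $\chi$ is the integral of $\kappa$ along the trajectory.

One would like bounded solutions to converge whatever the flow. This is false, so some hypothesis on the dynamics is needed to go beyond relaxed limits.

\begin{proposition}\label{noconv}
There is $V\in C^\infty([-1,1])$, vanishing on $[0,1]$, such that for small $\ep$ the solutions of
\begin{equation}\label{model}
\left\{\begin{aligned}
&-\Delta u+u=x\quad\text{in }(-1,1)\times(0,\ep),\\
&u_y+Vu_x=0\ \text{ at }y=\ep,\qquad u_y=0\ \text{ at }y=0,\qquad u_x=0\ \text{ at }x=\pm1
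\end{aligned}\right.
\end{equation}
satisfy $|u^\ep|\le1$, but $u^\ep(x,0)$ has no limit for any $x\in[0,1]$.
\end{proposition}

We turn to the rate. The size of the remainders in the data is
\begin{align*}
\eta_\ep={}&\ep+\ep^{-1}\max_\pm\big(\|\gamma_\ep^\pm-\gamma_o^\pm-\ep k^\pm\|_\infty+\|\beta_\ep^\pm-\beta_o^\pm-\ep l^\pm\|_\infty\big)\\
&+\sup_{\lat}|\gamma(x,y)-\gamma(x,0)|,
\end{align*}
the last term being omitted in the Dirichlet case. Always $\eta_\ep\to0$, and $\eta_\ep=O(\ep)$ for smooth data.

\begin{theorem}\label{rate}
Assume \eqref{C}, (BI), $\gamma_o\in C^{1,1}$ and $k^\pm\in C^{0,1}$. Let $u^0\in C(\ol\gO)$ solve \eqref{P0}. In the oblique case assume $\bar\gamma,\bar\beta\in C^{1,1}$, and in the Dirichlet case assume $u^0=\beta(\cdot,0)$ pointwise on $\pl\gO$. Let $\omega$, with $\omega(s)\ge s$, be a concave modulus of continuity for $u^0$, $c_\lm$, $f_\lm$, $D\beta_o$, $l^\pm$ and $\beta$. Then, for small $\ep$ and all $u^\ep\in S_\ep$,
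\[
\sup_{\ol{\gO_\ep}}|u^\ep(x,y)-u^0(x)|\le C\,\omega(\eta_\ep).
\]
\end{theorem}

No convexity, uniform ellipticity or differentiability of $u^0$ is required. The solution $u^0$ exists in the oblique case by Theorem \ref{main} and the comparison principle of \cite{Is}. In the Dirichlet case it exists if $\gO$ satisfies the exterior sphere condition and $G$ is strictly elliptic in the normal direction \cite[Section 5]{BBI2}. Oblique lateral data that are only Lipschitz, for which \cite{BBI2} proves convergence in smoother domains, are not covered by Theorem \ref{rate}.

\begin{corollary}\label{cor}
In Theorem \ref{rate}, let $\eta_\ep=O(\ep)$ and let $c_\lm,f_\lm,D\beta_o,l^\pm,\beta$ be equi-Lipschitz. In the Dirichlet case assume $|u^0(x)-u^0(\bar x)|\le C|x-\bar x|$ for $x\in\ol\gO$, $\bar x\in\pl\gO$. There is $C_*$, independent of $\alpha$, $c_\lm$ and $f_\lm$, such that the error is $O(\ep^\vartheta)$ whenever $0<\vartheta\le1$ and $C_*\vartheta<\alpha$. If $G$ is uniformly elliptic, the error is $O(\ep)$.
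\end{corollary}

In Section \ref{exrate} we show that every order $\ep^\vartheta$, $0<\vartheta\le1$, is attained with $C^\infty$ data, and that $O(\ep)$ is optimal for the Laplacian.

The subject goes back to Hale and Raugel \cite{HR}. Fully nonlinear equations were first treated in \cite{BBI1,BBI2}, by the perturbed test function method of Evans \cite{Ev}. The recent paper \cite{BBI3} weakens the monotonicity in $u$ for the Dirichlet case. It keeps \eqref{C}, and none of these three papers gives a rate; Remark \ref{rem} extends our estimate to the setting of \cite{BBI3}. Our corrector extends that of \cite{BBI2}, and the map $\Pi$ in Section \ref{s5} refines the change of coordinates in \cite{BBI3}. Oblique reflection in narrow domains is known to create a strong horizontal drift, see \cite{MMW}. For averaging under a large drift in a fixed domain we refer to \cite{FW,BHN,IK}. Doubling of variables was used for error estimates in Neumann problems in \cite{JG}.

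Section \ref{s2} contains the expansion and the corrector, Section \ref{s3} proves Proposition \ref{exist}, and Section \ref{s4} proves Theorems \ref{main} and \ref{trap}. The rate is obtained in Section \ref{s5}. The examples, including Proposition \ref{noconv}, are in Section \ref{s6}.

\section{Formal expansion and the corrector}\label{s2}
As in \cite{BBI2}, functions of class $C^k$ or $C^{k,1}$ on a compact set are restrictions of such functions on $\R^N$. We fix extensions of the data, with $V=\kappa=0$ under \eqref{C}, and their moduli of continuity refer to these extensions. The symbols $O$ and $o$ are uniform on $\ol{\gO_\ep}$, and $t=y/\ep$.

Suppose formally that $u^\ep=\phi(x)+\ep u^1(x,t)+\ep^2u^2(x,t)+\cdots$, and put
\[
v=\beta_o-\gamma_o\cdot D\phi,\qquad q=q_\phi .
\]
At order zero the boundary conditions read
\begin{equation}\label{zero}
u^1_t=\beta_o^\pm-\gamma_o^\pm\cdot D\phi=v-g^\pm q\qquad\text{at }t=g^\pm,
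\end{equation}
so we take $u^1=tv-t^2q/2$. At order $\ep$ they read $u^2_t=R^\pm$, where
\[
R^\pm=l^\pm-k^\pm\cdot D\phi-\gamma_o^\pm\cdot\big(g^\pm Dv-\tfrac12(g^\pm)^2Dq\big).
\]
We take $u^2=tw_0+t^2w_1/2$, with $w_0,w_1$ defined by $w_0+g^\pm w_1=R^\pm$. Direct computation gives
\[
Dv=\xi,\qquad V\cdot Dv+\gamma_o\cdot Dq=J,\qquad g^+\gamma_o^+-g^-\gamma_o^-=h\big(\gamma_o+(g^++g^-)V\big),
\]
where $\xi,J,\varpi$ are evaluated at $(D^2\phi,D\phi,x)$. Hence
\begin{equation}\label{w1}
w_1=(R^+-R^-)/h=\varpi\qquad\text{at every point where }Dq=0 .
\end{equation}
Since $u^\ep_{yy}\approx w_1-q/\ep$, one expects the large drift equation $\ep^{-1}q_\phi+H\approx0$.

We now make the corrector precise. Let a superscript $\ep$ on $v,q,w_i$ denote convolution with an even mollifier supported in $B_\ep$. For $\phi\in C^2(\ol\gO)$ set
\[
\cC_\ep\phi=\phi+yv^\ep-\frac{y^2}{2\ep}q^\ep+\ep y\,w_0^\ep+\frac{y^2}2w_1^\ep .
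\]
We write $\cC^0_\ep$ and $\cT_0^\pm$ for $\cC_\ep$ and $\cT^\pm$ in the case $\beta^\pm_\ep=0$.

\begin{lemma}\label{corr}
Let $\omega_\phi$ be a modulus of continuity of $Dv,Dq,w_0,w_1$ near $\ol\gO$, and $\delta_\ep=\eta_\ep+\omega_\phi(\ep)$. Then $\Psi=\cC_\ep\phi$ satisfies
\begin{gather*}
\Psi=\phi+O(\ep),\qquad D\Psi=(D\phi,\,v-tq)+O(\ep),\\
D^2\Psi=\begin{pmatrix}D^2\phi&Dv-tDq\\(Dv-tDq)^{\mathrm T}&w_1-q/\ep\end{pmatrix}+O(\delta_\ep),\qquad
\cT^\pm\Psi=O(\ep\delta_\ep)\ \text{ on }\pl^\pm\gO_\ep .
\end{gather*}
\end{lemma}

\begin{proof}
If $w$ has modulus $\omega_\phi$, then $w^\ep-w$, $\ep Dw^\ep$ and $\ep^2D^2w^\ep$ are $O(\delta_\ep)$. This applies to $Dv,Dq,w_0,w_1$. As the mollifier is even, $v^\ep-v$ and $q^\ep-q$ are $O(\ep\delta_\ep)$. Differentiating $\Psi$ and using these bounds, we get the formula for $D^2\Psi$ and
\begin{align*}
D_x\Psi&=D\phi+\ep\big(tDv-\tfrac12t^2Dq\big)+O(\ep\delta_\ep),\\
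\Psi_y&=v-tq+\ep(w_0+tw_1)+O(\ep\delta_\ep).
\end{align*}
In $\cT^\pm\Psi$ at $t=g^\pm$, the terms of order $1$ cancel by \eqref{zero}, and those of order $\ep$ by the choice of $w_0,w_1$.
\end{proof}

Strict inequalities are obtained as in \cite{BBI2}. Fix a smooth $\bar g$ with $g^-<\bar g<g^+$, and let $Q=\frac12(y-\ep\bar g(x))^2$. For some $c_0>0$ and small $\ep$,
\begin{equation}\label{Q}
Q,\,DQ=O(\ep),\qquad D^2Q=e\otimes e+O(\ep),\qquad \cT_0^\pm Q\ge c_0\ep\ \text{ on }\pl^\pm\gO_\ep .
\end{equation}

\section{Existence and bounds}\label{s3}
We use the definition of \cite{BBI2}. A bounded $u$ is a subsolution of \eqref{P} if, at every local maximum point of $u^*-\Psi$ in $\ol{\gO_\ep}$ with $\Psi\in C^2$, either $F\le0$ or the boundary condition of one of the faces through that point holds with ``$\le$''. Here $u^*$ is the upper semicontinuous envelope. Supersolutions are defined symmetrically, and a solution is both.

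We abbreviate $F[\Psi]=F(D^2\Psi,D\Psi,\Psi,z)$. If $F[\Psi]>0$ on $\ol{\gO_\ep}$ and $\Psi$ satisfies each boundary condition with ``$>$'', then $\Psi$ lies above every subsolution, as one sees at a positive maximum of $u^*-\Psi$. We call such a $\Psi$ a strict supersolution. The substitution $u\mapsto-u$ preserves our hypotheses, up to exchanging $\inf$ and $\sup$ in (BI), which plays no role. So we prove only one of each pair of symmetric statements.

By smoothing a defining function of $\gO$, we fix $\rho\in C^\infty(\R^N)$ such that on $\pl\gO$ we have $\nu\cdot D\rho\ge1$ and, in the oblique case, $(\gamma_1-\gamma_2\gamma_o^\pm)\cdot D\rho\ge1$.

The next lemma is a classical duality argument, cf. Sullivan \cite{Su}.

\begin{lemma}\label{dual}
Let $K\subset\ol\gO$ be compact and $\Theta\in C(K)$. If $\int\Theta\,dm>0$ for all $m\in\cI(K)$, in particular if $\cI(K)=\emptyset$, then $\Theta+V\cdot D\chi>0$ on $K$ for some $\chi\in C^\infty(\R^N)$.
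\end{lemma}

\begin{proof}
Otherwise the affine space $\{\Theta+V\cdot D\chi\}$ misses the open convex cone of positive functions in $C(K)$. The Hahn--Banach and Riesz theorems give a probability measure $m$ on $K$ with $\int(\Theta+V\cdot D\chi)\,dm\le0$ for all $\chi$. Scaling $\chi$ shows that $m\in\cI(K)$, while $\int\Theta\,dm\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\phi=L\rho$, with $L$ so large that $B^\pm(D\phi,0,x)>0$ in the oblique case, and let $\Psi=\cC_\ep\phi+Q$. By Lemma \ref{corr} and \eqref{Q}, $\cT^\pm\Psi>0$ for small $\ep$. In the oblique case, on $\lat$,
\begin{equation}\label{latexp}
\gamma\cdot D\Psi-\beta=\gamma_1\cdot D\phi+\gamma_2(v-tq)-\beta+o(1).
\end{equation}
By \eqref{zero}, the main term is a convex combination of $B^+$ and $B^-$, so it is positive. By (H1), $\Psi+M_\ep$ is a strict supersolution for a large constant $M_\ep$. Under (BI) we may take $M_\ep=C/\ep$, so that
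\begin{equation}\label{crude}
|u|\le C/\ep\qquad\text{for all }u\in S_\ep .
\end{equation}
If we use $\phi=\ol\phi$ instead, then $q\ge0$ gives $D^2\Psi\le CI$, and $M_\ep$ can be taken independent of $\ep$. This proves the uniform bound. In the three special cases, take for $\ol\phi,\underline\phi$ the functions $\pm L\rho$, $0$, and $\pm\chi$ with $V\cdot D\chi>|\kappa|$ (Lemma \ref{dual}), respectively.

Existence follows from Perron's method, as in \cite[Section 3]{BBI2}, once we know that local classical sub and supersolutions are viscosity ones. This is clear except at the corners in the oblique case. At a top corner put $s=\max\{-\gamma_2(x,0),0\}+\delta$ and $n=\gamma+s(\gamma_\ep^+,1)$. By (H3), for a small fixed $\delta>0$ and small $\ep$, the vector $n$ has positive scalar product with both outer normals $(\nu,0)$ and $(-\ep Dg^+,1)$. Hence $n\cdot D(u-\Psi)\ge0$ at a maximum of $u-\Psi$, and $\Psi$ inherits one of the two boundary inequalities of $u$. At a bottom corner use $n=\gamma-s(\gamma_\ep^-,1)$ with $s=\max\{\gamma_2(x,0),0\}+\delta$.
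\end{proof}

\section{Proof of the main result}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that both alternatives fail. On $K$, the function $u^+$ differs from $\phi$ by a constant, so it is continuous there. We claim that there are $\chi\in C^\infty(\R^N)$ and $\delta>0$ such that
\begin{equation}\label{pos}
\cG(\delta-V\cdot D\chi;\,D^2\phi,D\phi,u^+,x)>0\qquad\text{on }K_0 .
\end{equation}
Under \eqref{E}, Lemma \ref{dual} gives $H+V\cdot D\chi>\delta$ on $K_0$, which is \eqref{pos}. Under \eqref{C}, Dirac masses are invariant, so $G>0$ on $K$, and we take $\chi=0$ and $\delta$ small.

Let $K'\subset O$ be a compact relative neighbourhood of $K$. After changing $\phi$ outside $K'$, we may assume $\phi\in C^2(\ol\gO)$. Put
\begin{equation}\label{test}
\Psi_\ep=\cC_\ep\phi+\ep\,\cC^0_\ep\chi+\delta Q .
\end{equation}
By Lemma \ref{corr}, the second term and its gradient are $O(\ep)$, and its Hessian is $-(V\cdot D\chi)\,e\otimes e+O(\ep)$. Moreover $\cT^\pm\Psi_\ep\ge c_0\delta\ep-o(\ep)>0$.

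Choose $\ep_j\to0$ and $u_j\in S_{\ep_j}$ which realize $u^+$ at some point of $K$. Let $z_j=(x_j,y_j)$ maximize $u_j^*-\Psi_{\ep_j}$ over the part of $\ol{\gO_{\ep_j}}$ where $x\in K'$. Since $\Psi_\ep\to\phi$ uniformly, along a subsequence $x_j\to\hat x\in K$, $u_j^*(z_j)\to u^+(\hat x)$, and $y_j/\ep_j$ converges. For large $j$, the point $z_j$ is a local maximum point in $\ol{\gO_{\ep_j}}$.

The top and bottom inequalities fail at $z_j$. If $z_j$ is lateral for infinitely many $j$, then $\hat x\in\pl\gO$ and $B^\pm>0$ at $\hat x$. So the lateral inequality fails too, by \eqref{latexp} in the oblique case and directly in the Dirichlet case. Therefore
\begin{equation}\label{Fj}
F\big(Z_j-\ep_j^{-1}q_\phi(x_j)\,e\otimes e,\ D\Psi_{\ep_j}(z_j),\ u_j^*(z_j),\ z_j\big)\le0,
\end{equation}
where, by Lemma \ref{corr}, $Z_j$ converges to a matrix $Z$ and $D\Psi_{\ep_j}(z_j)$ to a vector $\hat p$.

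If $q_\phi(\hat x)>0$, then \eqref{E} is in force. By degenerate ellipticity, \eqref{Fj} gives $F(Z-s\,e\otimes e,\hat p,u^+(\hat x),\hat x,0)\le0$ for every $s$, which contradicts \eqref{E}. Hence $\hat x\in K_0$ and $Dq_\phi(\hat x)=0$. By Lemma \ref{corr} and \eqref{w1},
\[
\hat p=(D\phi,v)(\hat x),\qquad Z=\begin{pmatrix}D^2\phi&\xi\\ \xi^{\mathrm T}&\varpi+\delta-V\cdot D\chi\end{pmatrix}(\hat x).
\]
Since $q_\phi(x_j)\ge0$, we may drop the singular term in \eqref{Fj}. Letting $j\to\infty$, we contradict \eqref{pos}.
\end{proof}

For Theorem \ref{trap} we need to localize, although the solutions may be unbounded elsewhere. Let $U_\ep=\{(x,y)\in\ol{\gO_\ep}:x\in U\}$.

\begin{lemma}\label{local}
In the setting of Theorem \ref{trap}, let $\Psi_\ep\in C^2$ satisfy $|\Psi_\ep|\le C/\ep$ and $F[\Psi_\ep]\ge c>0$ on $U_\ep$, and $\cT^\pm\Psi_\ep>0$ on $\pl^\pm\gO_\ep$. If $U$ meets $\pl\gO$, assume the Dirichlet case and $\Psi_\ep\ge\beta$ on $U_\ep\cap\lat$. Then $u^\ep\le\Psi_\ep+o(1)$ over compact subsets of $\{W<0\}$.
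\end{lemma}

\begin{proof}
Take any $s>0$ so small that $V\cdot DW\ge c'>0$ on $\{-2s\le W\le0\}$. Put
\[
Y=\exp\big((\cC_\ep^0W+Q+s)/\sqrt\ep\,\big).
\]
Then $\cT_0^\pm Y>0$. Where $W\le-2s$, the function $Y$ and its first two derivatives tend to $0$. Where $-2s\le W\le0$, Lemma \ref{corr} gives
\[
-\tr(\sigma_\lm^{\mathrm T}\sigma_\lm D^2Y)-b_\lm\cdot DY\ge Y\big(a_0c'\ep^{-3/2}-C\ep^{-1}\big)\ge0 .
\]
So $F[\Psi_\ep+Y]>0$ on $U_\ep$ for small $\ep$. Where $W=0$ we have $Y\ge e^{s/(2\sqrt\ep)}$, so $(u^\ep)^*<\Psi_\ep+Y$ there by \eqref{crude}. A positive maximum of $(u^\ep)^*-\Psi_\ep-Y$ over $U_\ep$ would thus be a local maximum in $\ol{\gO_\ep}$ at which every subsolution inequality fails. Hence $u^\ep\le\Psi_\ep+Y$ on $U_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trap}]
In each case we give a function to which Lemma \ref{local} applies.

(a) By Lemma \ref{dual} there is a smooth $\chi_1$ with $V\cdot D\chi_1>0$ and $\chi_1>0$ on $U$. For $\delta>0$, take $\phi\in C^2$ so close to $\chi+\delta\chi_1$ in $C^1$ that $q_\phi>0$ on $U$ and $\phi>\beta(\cdot,0)$ on $U\cap\pl\gO$. Then $\Psi_\ep=\cC_\ep\phi+Q$ satisfies $F[\Psi_\ep]\ge c/\ep$ on $U_\ep$. Let $\ep\to0$ and then $\phi\to\chi$.

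(b) The functions $H_\infty$ and $H=\inf_\lambda\sup_\mu G_\lm/a_\lm$, where $G_\lm$ is built from $F_\lm$, increase in $r$ at least linearly. So $r_*$ and $r_0$ are well defined. For $r>r_*$, Lemma \ref{dual} gives $\phi$ with $q_\phi+H_\infty(r,\cdot)\ge c>0$ on $U$. For $\Psi_\ep=\cC_\ep\phi+Q+r/\ep$ we get
\[
\ep F[\Psi_\ep]=\inf_\lambda\sup_\mu\big(a_\lm q_\phi+c_\lm(x,0)r\big)+o(1)\ge a_0c+o(1).
\]

(c) Since $U$ is the closure of its interior, $Dq_\chi=0$ on $U$. For $r>r_0$, Lemma \ref{dual} gives $\chi_1$ and $\delta>0$ with $H(D^2\chi,D\chi,\chi+r,x)+V\cdot D\chi_1>\delta$ on $U$. For $\Psi_\ep=\cC_\ep\chi+r+\ep\,\cC_\ep^0\chi_1+\delta Q$, as for \eqref{test},
\[
F[\Psi_\ep]=\cG(\delta-V\cdot D\chi_1;\,D^2\chi,D\chi,\chi+r,x)+o(1)\ge c>0\quad\text{on }U_\ep.\qedhere
\]
\end{proof}

\section{Rate of convergence}\label{s5}
In this section the hypotheses of Theorem \ref{rate} hold, and we often omit the indices $\lambda,\mu$. Let $\sigma_i$ be the rows of $\sigma$, written as columns, and $\tilde\sigma_i(x)=(I_N,-\gamma_o)\,\sigma_i(x,0)$. With $A=\sum\sigma_i\otimes\sigma_i$ and $\tilde A=\sum\tilde\sigma_i\otimes\tilde\sigma_i$,
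\[
G=\inf_\lambda\sup_\mu G_\lm,\qquad G_\lm=-\tr(\tilde AX)-\tilde b\cdot p+c(x,0)r-\tilde f .
\]
Here $\tilde\sigma_i,\tilde b$ are equi-Lipschitz and $\tilde f$ has modulus $C\omega$.

We use the theorem of sums \cite[Theorem 3.2]{CIL} in this form. Let $u$ be upper and $w$ lower semicontinuous on compact sets, let $T\in C^2$, and let $u(z)-w(x')-T(z,x')$ have a maximum at a point. Then for each $\delta>0$ there are $(D_zT,X)\in\ol J^{2,+}u(z)$ and $(-D_{x'}T,Y)\in\ol J^{2,-}w(x')$ at that point, with $\operatorname{diag}(X,-Y)\le D^2T+\delta I$.

Correcting a test function of width $\eta$ as in Section \ref{s4} would bring in its third derivatives. We avoid this by correcting only the coordinate functions, and then composing. The resulting map moves the lateral boundary by $O(\ep)$, so we need a penalization that tolerates such a displacement. The one below is of the type introduced by Dupuis and Ishii \cite{DI}. For $0<\eta\le1$, points $x,x'$ in a fixed bounded neighbourhood of $\ol\gO$, and $\tau=(\tau',\tau'')\in\R^{2N}$, write
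\[
\zeta=x-x',\qquad\Lambda=(|\zeta|^2+\eta^2)^{1/2},\qquad[\tau]=|\tau'-\tau''|+\Lambda|\tau''| .
\]

\begin{lemma}\label{pen}
In the oblique case there are $C,c_1>0$ and, for each $\eta\in(0,1]$, a $C^2$ function $\Phi(x,x')$ such that
\begin{enumerate}
\item[(i)] $\Lambda^2/C\le\Phi\le C\Lambda^2$, $\ |D\Phi\cdot\tau|\le C\Lambda[\tau]$, $\ |\tau\cdot D^2\Phi\,\tau|\le C[\tau]^2$;
\item[(ii)] $\bar\gamma(\bar x)\cdot D_x\Phi\ge-C\Lambda^2$ if $\bar x\in\pl\gO$, $|x-\bar x|\le c_1\eta$ and $x'\in\ol\gO$;
\item[(iii)] $\bar\gamma(x')\cdot D_{x'}\Phi\ge-C\Lambda^2$ if $x'\in\pl\gO$ and $\dist(x,\ol\gO)\le c_1\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar n=\bar\gamma/|\bar\gamma|$. Since $\pl\gO$ is $C^1$ and $\bar n\cdot\nu>0$, there is $s_0<1$ such that
\[
\bar n(\bar x)\cdot(x''-\bar x)\le s_0|x''-\bar x|\qquad\text{for $\bar x\in\pl\gO$ and $x''\in\ol\gO$ close to $\bar x$,}
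\]
uniformly in $\bar x$. Mollify $\bar\gamma$, normalize, and cut off. This gives a field $n$, bounded in $C^2$ independently of $\eta$, with $|n|\le1$, $|n|=1$ on a fixed neighbourhood of $\pl\gO$, and $n=\bar n+O(\eta)$ on $\pl\gO$. Fix $s_1\in(s_0,1)$ and a smooth nondecreasing $\psi$ with $\psi=0$ on $[0,s_1^2]$ and $\psi(1)>0$. Put
\[
\Phi=\Lambda^2-s^2+\Lambda^2\psi(s^2/\Lambda^2),\qquad s=n(x')\cdot\zeta .
\]
This is a positive smooth function of $(n,\zeta,\eta)$, homogeneous of degree two in $(\zeta,\eta)\neq0$. So (i) follows from the chain rule. If $\Lambda$ exceeds a fixed number, (ii) and (iii) follow from (i).

Let $\Lambda$ be small. In (ii) and (iii) we then have $|n(x')|=1$. With $r=s^2/\Lambda^2$,
\[
n(x')\cdot D_x\Phi=2s\big(\psi(r)+(1-r)\psi'(r)\big).
\]
This is nonnegative if $s\ge-s_1\Lambda$ and nonpositive if $s\le s_1\Lambda$. In (ii), $n(x')=\bar n(\bar x)+O(\Lambda)$, and so $s\ge-(s_0+2c_1+C\Lambda)\Lambda\ge-s_1\Lambda$ for $c_1$ and $\Lambda$ small. As $|D_x\Phi|\le C\Lambda$, (ii) follows. In (iii) we get $s\le s_1\Lambda$ in the same way, and we use $D_{x'}\Phi=-D_x\Phi+O(\Lambda^2)$.
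\end{proof}

By mollifying $\bar\beta\bar\gamma/|\bar\gamma|^2$ we also obtain a field $P$, bounded in $C^2$ independently of $\eta$, with $\bar\gamma\cdot P=\bar\beta+O(\eta)$ on $\pl\gO$.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $u=(u^\ep)^*$. We prove $u-u^0\le C\omega(\eta_\ep)$.

\emph{Step 1: corrected coordinates.} Put $S=\cC_\ep0$ and $\Pi=(\Pi^1,\dots,\Pi^N)$, where $\Pi^j=\cC^0_\ep x_j$. Let $\eta=L_0\eta_\ep$ and $\theta=\omega(\eta)\ge\eta$. The constant $L_0\geq1$ is fixed so that, in the oblique case, $|\Pi(z)-x|\le c_1\eta$. By concavity, $\omega(r)\le\theta r/\eta$ for $r\ge\eta$, and $\theta\le L_0\omega(\eta_\ep)$.

Lemma \ref{corr} applies to $\Pi^j$ with $\delta_\ep=O(\eta)$ and to $S$ with $\delta_\ep=O(\theta)$. With \eqref{w1}, it gives
\begin{equation}\label{coord}
\begin{aligned}
&\Pi=x+O(\ep),\qquad D\Pi=(I_N,-\gamma_o)+O(\ep),\qquad\cT_0^\pm\Pi^j=O(\ep\eta),\\
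&S=O(\ep),\qquad DS=(0,\beta_o)+O(\ep),\qquad\cT^\pm S=O(\ep\theta),\\
&\tr(AD^2\Pi^j)+b\cdot D\Pi^j=\tilde b_j(x)+O(\eta),\\
&\tr(AD^2S)+b\cdot DS+f=\tilde f(x)+O(\theta).
\end{aligned}
\end{equation}
For a constant $M\ge1$ and a function $\Xi$ chosen below, let $(z,x')$, with $z=(x,y)$, maximize $u(z)-u^0(x')-T(z,x')$ over $\ol{\gO_\ep}\times\ol\gO$, where
\[
T(z,x')=S(z)+\Xi(\Pi(z),x')+M\theta\,Q(z).
\]
From now on $\Lambda$, $\Xi$ and the derivatives of $\Xi$ are evaluated at $(\Pi(z),x')$. Let $p$ be the gradient of $\Xi$ in its first variable, and $p'=-D_{x'}\Xi$. We take $\ep$ so small that $M\eta\le1$. In Steps 2 and 3, $C$ does not depend on $M$.

\emph{Step 2: the oblique case.} Take
\[
\Xi(x,x')=\theta\eta^{-2}\Phi(x,x')+P(x')\cdot(x-x')+M\theta\big(\rho(x)+\rho(x')\big).
\]
Comparing the maximum with the value at $(z,x)$, we find
\[
\theta\Lambda^2/(C\eta^2)\le\omega(C\Lambda)+C\theta+C\Lambda+CM\theta\Lambda\le C\theta\Lambda/\eta .
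\]
Hence $\Lambda\le C\eta$. By Lemma \ref{pen}(i), for bounded $\tau$ with $[\tau]=O(\eta)$,
\begin{equation}\label{bounds}
\Lambda\le C\eta,\qquad|p|\le C\theta/\eta,\qquad|p-p'|+|\tau\cdot D^2\Xi\,\tau|\le CM\theta .
\end{equation}
If $z\in\pl^\pm\gO_\ep$, then \eqref{coord} and \eqref{Q} give
\begin{equation}\label{tb}
\cT^\pm T=\cT^\pm S+\textstyle\sum_jp_j\cT_0^\pm\Pi^j+M\theta\,\cT_0^\pm Q\ge\ep\theta(c_0M-C).
\end{equation}
If $z\in\lat$, then by \eqref{coord} and Lemma \ref{pen}(ii) with $\bar x=x$,
\[
\gamma(z)\cdot D_zT-\beta(z)\ge\bar\gamma(x)\cdot p-\bar\beta(x)-C\theta\ge\theta(M-C).
\]
If $x'\in\pl\gO$, Lemma \ref{pen}(iii) gives $\bar\gamma(x')\cdot p'-\bar\beta(x')\le-\theta(M-C)$. We fix $M$ so large that all the boundary inequalities, for $u$ and for $u^0$, fail strictly.

\emph{Step 3: the Dirichlet case.} For a constant $L\ge1$, and $L^2\eta\le1$, take
\[
\Xi(x,x')=\theta\eta^{-2}|x-x'-L\eta D\rho(x')|^2 ,
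\]
and let $d=|\Pi(z)-x'-L\eta D\rho(x')|$. For small $\ep$, the point $x''=x-L\eta D\rho(x)$ lies in $\ol\gO$. It satisfies $\Xi(\Pi(z),x'')\le C\theta$ and $|x'-x''|\le d+CL\eta$. Comparing the maximum with the value at $(z,x'')$ gives $(d/\eta)^2\le C(L+d/\eta)$. So $d\le C\sqrt L\,\eta$, with $C$ independent of $L$.

If $x'\in\pl\gO$, then $x'+L\eta D\rho(x')$ is at distance at least $L\eta/2$ from $\ol\gO$, so $d\ge L\eta/2-C\ep$. We fix $L$ so large that this is impossible. Thus $x'\in\gO$. Now \eqref{bounds} holds by direct computation, hence so does \eqref{tb}, and we fix $M>C/c_0$. If the lateral inequality holds at $z$, then $x\in\pl\gO$ and
\[
u(z)\le\beta(z)\le u^0(x)+C\theta\le u^0(x')+C\theta .
\]
Otherwise, as in Step 2, only the equations remain.

\emph{Step 4: the equations.} Let $\Delta=u(z)-u^0(x')$. We claim that $\Delta\le C\theta$. We may assume $\Delta\ge0$ and, by the theorem of sums with $\delta=\theta$,
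\[
F(X,D_zT,u(z),z)\le0\le G(Y,p',u^0(x'),x').
\]
Fix $\lambda,\mu$. The vectors $\tau_i=(D\Pi(z)\sigma_i(z),\tilde\sigma_i(x'))$ satisfy $[\tau_i]\le C\eta$. Apply the matrix inequality to the vectors $(\sigma_i(z),\tilde\sigma_i(x'))$ and sum over $i$. By the chain rule and \eqref{bounds},
\[
\tr(A(z)X)-\tr(\tilde A(x')Y)\le\tr(AD^2S)+\textstyle\sum_jp_j\tr(AD^2\Pi^j)+C\theta .
\]
Also $D_zT=DS+\sum_jp_jD\Pi^j+O(\theta)$. From \eqref{coord} and $\eta|p|\le C\theta$ we obtain
\begin{align*}
F_\lm(X,D_zT,u(z),z)&\ge-\tr(\tilde A(x')Y)-\tilde b(x)\cdot p-\tilde f(x)+c(z)u(z)-C\theta\\
&\ge G_\lm(Y,p',u^0(x'),x')+\alpha\Delta-C\theta .
\end{align*}
The constants are uniform in $\lambda,\mu$. Taking $\inf_\lambda\sup_\mu$ gives
\begin{equation}\label{final}
0\ge G(Y,p',u^0(x'),x')+\alpha\Delta-C\theta,
\end{equation}
and the claim follows. Finally, for any $\tilde z=(\tilde x,\tilde y)\in\ol{\gO_\ep}$,
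\[
u(\tilde z)-u^0(\tilde x)\le\Delta-T(z,x')+T(\tilde z,\tilde x)\le C\theta .\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
In the Dirichlet case, \cite{BBI3} replaces $c_\lm\ge\alpha$ by $c_\lm\ge0$ and the existence of $s\in C^2(\ol\gO)$ with $Ds\cdot\tilde A_\lm Ds\ge c>0$. Theorem \ref{rate} remains true in that setting. Indeed, we may take $s\ge0$, and for suitable large constants $\psi_0=C_1-e^{C_2s}$ satisfies $\psi_0\ge0$ and $-\tr(\tilde AD^2\psi_0)-\tilde b\cdot D\psi_0\ge1$. Run the proof with $u^0+M'\theta\psi_0$ in place of $u^0$. For small $\ep$ this function has modulus $2\omega$. It lies above $\beta(\cdot,0)$ on $\pl\gO$ and satisfies $G\ge M'\theta$. So \eqref{final} becomes $0\ge(M'-C)\theta$, which is false for large $M'$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to prove the corresponding H\"older or Lipschitz continuity of $u^0$. We use the method of Ishii and Lions \cite{IL}. In the Dirichlet case let $d=\Lambda$ and $P=0$. In the oblique case let $d=e^{L_1(\rho(x)+\rho(x'))}\Phi^{1/2}$. By Lemma \ref{pen} we can fix $L_1$ so that $\bar\gamma(x)\cdot D_xd\ge d$ for $x\in\pl\gO$ and $\bar\gamma(x')\cdot D_{x'}d\ge d$ for $x'\in\pl\gO$. In both cases $d$ is comparable to $\Lambda$, and
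\begin{equation}\label{dd}
|Dd\cdot\tau|+|\tau\cdot D^2d\,\tau|\le Cd\qquad\text{for bounded $\tau$ with }[\tau]=O(\Lambda).
\end{equation}
Let $\varphi$ be concave with $\varphi(0)=0$ and $\varphi'>0$. Suppose that
\[
u^0(x)-u^0(x')-P(x')\cdot\zeta-L\varphi(d)
\]
has a positive maximum over $\ol\gO\times\ol\gO$, and let $L$ be large, independently of $\eta$. In the Dirichlet case both maximum points are interior. In the oblique case the boundary inequalities fail, because $L\varphi'(d)d>C\Lambda$. The theorem of sums, with $\tau_i=(\tilde\sigma_i(x),\tilde\sigma_i(x'))$, then yields
\begin{equation}\label{IL}
\alpha L\varphi(d)\le L\sup_{\lambda,\mu}\Big(\sum_i\tau_i\cdot D^2(\varphi(d))\,\tau_i+\varphi'(d)\,Dd\cdot(\tilde b(x),\tilde b(x'))\Big)+C\Lambda .
\end{equation}
By \eqref{dd} and concavity, the supremum is at most $C_*\varphi'(d)d$, where $C_*$ depends only on $\gO,\bar\gamma,\tilde\sigma,\tilde b$. For $\varphi(d)=d^\vartheta$ with $C_*\vartheta<\alpha$, \eqref{IL} fails for large $L$. Letting $\eta\to0$, we get $u^0\in C^{0,\vartheta}(\ol\gO)$.

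Now let $\tilde A\ge2a_1I$ with $a_1>0$, and take $\varphi(d)=1-e^{-\Gamma d}$. Suppose that $u^0$ is not Lipschitz. For fixed $\Gamma$ and $L$, the maximum stays above a positive number as $\eta\to0$. So $|\zeta|$ stays away from $0$, and we may assume $\eta\le|\zeta|^2$. Since $L\varphi(d)\le C$, $\Lambda$ is small when $L$ is large.

Let $\hat\zeta=\zeta/|\zeta|$ and write $\tilde A=a_1I+(\tilde A-a_1I)$. The second matrix has a Lipschitz square root. Its columns give vectors $\tau_i$ as above. For the first we use $\sqrt{a_1}(e_j,e_j)$, with $e_j$ an orthonormal basis of $\zeta^\perp$, and $\tau_0=\sqrt{a_1}(\hat\zeta,-\hat\zeta)$. Then \eqref{IL} holds for this family, with $C$ in place of $C\Lambda$. Euler's relations for $\Phi^{1/2}$, or for $\Lambda$, which are homogeneous of degree one in $(\zeta,\eta)$, give $Dd\cdot\tau_0\ge c>0$ and $\tau_0\cdot D^2d\,\tau_0\le C$. The other vectors satisfy \eqref{dd}. Since $\varphi''=-\Gamma\varphi'$, we arrive at
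\[
0\le L\varphi'(d)(C-c^2\Gamma)+C .
\]
This is false if we choose first $\Gamma$ and then $L$ large.
\end{proof}

\section{Examples}\label{s6}
In all the examples $g^-=0$, $g^+=1$ and $\beta_\ep^\pm=0$.

\subsection{Optimality of the rate}\label{exrate}
Let $\gO=(-2,2)$, $\gamma_\ep^\pm=1$ and $F=\vartheta u-(x-y)u_x$, with $0<\vartheta\le1$. The function $u^\ep=|x-y|^\vartheta$ satisfies the equation and the top and bottom conditions classically where $x\ne y$. Where $x=y$, $F$ vanishes for every test function. So $u^\ep$ solves \eqref{P} with its own Dirichlet or Neumann lateral data, which are smooth and independent of $\ep$. The limit is $u^0=|x|^\vartheta$, and the error at $(0,\ep)$ is $\ep^\vartheta$. Likewise, for $F=-\Delta u+u-(x-y)$ we have $u^\ep=x-y$ and $u^0=x$, and the error is $\ep$.

\subsection{The lateral condition}\label{exlat}
Let $\gO=(0,1)$, $\gamma_\ep^\pm=1$, $F=-\Delta u+u$ and $\beta=0$. Take $\gamma=(-1,0)$ at $x=0$, and $\gamma=(1,s)$ at $x=1$ with $s>1$. Then $\gamma_1\cdot\nu=1$, but $\bar\gamma\cdot\nu=1-s<0$ at $x=1$. For small $\ep$, every positive multiple of $3+y-x+\frac12(y-\ep/2)^2$ is a strict supersolution. So the only possible solution is $0$. However, for $1<a<s$ the function $\Psi=a(1-x)-(1-x)^2+y$ has its minimum $0$ at the corner $(1,0)$, and there
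\[
F[\Psi]=2,\qquad\gamma\cdot D\Psi=s-a>0,\qquad\cT^-\Psi=a-1>0 .
\]
Thus $0$ is not a subsolution, and \eqref{P} has no solution.

\subsection{An averaged second order equation}
Let $\gO=\{1<|x|<2\}\subset\R^2$, $\gamma_\ep^-=0$ and $\gamma_\ep^+=(-x_2,x_1)$, with the Neumann lateral condition and $F$ as in Theorem \ref{trap}. Radial functions have $q_\phi\equiv0$, so the solutions are uniformly bounded by Proposition \ref{exist}. Each circle carries only one invariant measure, the uniform one. Apply Theorem \ref{main} with radial $\phi$. It shows that $\max_{|x|=r}u^+$ and $\min_{|x|=r}u^-$ are a sub and a supersolution of the Neumann problem on $(1,2)$ for
\[
\int_{|n|=1}H\Big(w''\,n\otimes n+\frac{w'}r(I-n\otimes n),\ w'n,\ w,\ rn\Big)\,dn=0 .
\]
For each $n$, the integrand is an operator of type (BI) in one variable, with uniform constants. Hence the comparison principle \cite[Theorem 7.5]{CIL} applies, and $u^\ep$ converges uniformly to $w(|x|)$, where $w$ is the solution of this problem.

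\subsection{Failure of convergence}

\begin{proof}[Proof of Proposition \ref{noconv}]
For \eqref{model} we have $H=-X+r-x$. If $\Psi$ is a strict supersolution of the homogeneous problem, comparison with $\pm(1+\delta\Psi)$ and $\delta\to0$ give $|u^\ep|\le1$.

For $j\ge3$ let $I_j=(-2^{-j},-2^{-j-1})$, and let $V_j$ be smooth, positive in $I_j$ and zero elsewhere. First consider
\[
V=V^{(n)}=\sum_{j=3}^n(-1)^ja_jV_j,\qquad a_j>0 .
\]
Taking $\chi'=V$ shows that invariant measures are carried by $\{V=0\}$. Hence Theorem \ref{main} has the following consequence. Let $\phi\in C^2((x_*,1])$ tend to $+\infty$ at $x_*$, and let $V\phi'\ge0$, $\phi'(1)>0$, and $-\phi''+\phi\ge x$ on $\{V=0\}$. Then $u^+\le\phi$. The symmetric statement holds for $u^-$.

Let $a=-2^{-n-1}$ and $w=x-\frac35\sinh x$. Then $-w''+w=x$ and $w'>0$ on $[-1,1]$.

If $n$ is even, take $x_*=-2^{-n+1}$. Choose $\phi$ tending to $+\infty$ at $x_*$, nonincreasing on $I_{n-1}$, zero near $-2^{-n}$, nondecreasing on $I_n$, and equal to $w+|a|$ on $[a,1]$. This is possible since $w(a)+|a|>0$ and $w'(a)>0$. We get $u^+\le w+\frac1{32}$ on $[0,1]$.

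If $n$ is odd, take $x_*=-2^{-n}$. The function $w+\frac3{10}e^{-x}$ solves the same equation as $w$. Its derivative is positive at $a$ and negative at $1$. Extend it from $[a,1]$ to a function $\phi$ that increases on $I_n$ and tends to $-\infty$ at $x_*$. We get $u^-\ge w+\frac3{10e}$ on $[0,1]$.

These bounds also hold for any family of fields $V_\ep=V^{(n)}+O(\ep^2)$, since it has the same limit data in (H2). Arguing by contradiction, we find $\ep_n\in(0,1/n)$ with the following property. For every continuous $V$ with $\|V-V^{(n)}\|_\infty\le\ep_n^2$, every solution of \eqref{model} with $\ep=\ep_n$ satisfies, for $x\in[0,1]$,
\[
u<w+\tfrac1{25}\ \text{ if $n$ is even},\qquad u>w+\tfrac1{10}\ \text{ if $n$ is odd}.
\]
Now choose $a_3=1$ and, inductively, $a_{n+1}>0$ so small that
\[
a_{n+1}\|V_{n+1}\|_{C^{n+1}}\le2^{-n-1}\min_{3\le j\le n}\ep_j^2 .
\]
Then $V=\lim V^{(n)}$ is smooth, vanishes on $[0,1]$, and satisfies $\|V-V^{(n)}\|_\infty\le\ep_n^2$ for all $n$. The two inequalities above alternate along $\ep_n\to0$.
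\end{proof}

\end{document}
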